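\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage[lmargin=31mm,rmargin=31mm,bmargin=31mm,tmargin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\leq\leqslant
\let\geq\geqslant
\let\subset\subseteq

\title{Making Every Convex Shape Colorful, with Two Colors per Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
We prove that for any planar convex set $C$ and any $k$, the points of a finite set can each be given at most two of $k$ colors so that every translate of $C$ with at least $ck$ points sees all $k$ colors. The constant $c$ is absolute. Equivalently, every finite $ck$-fold covering by translates of $C$ contains $k$ coverings that use each translate at most twice. With ``once'' in place of ``twice'' this is Pach's conjecture, which is false already for the disk and $k=2$. The result extends to sensors with arbitrary battery lifetimes: one interruption per sensor is enough to stay within a constant factor of the load. We also show that, without interruptions, homothetic triangles lose an unbounded factor.
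\end{abstract}

\maketitle

\section{Introduction}

An $\epsilon$-net is one small set that meets all the large ranges of a range space. A stronger goal is to find many such sets at once, and to share the ground set fairly among them. This is the subject of polychromatic coloring and of its dual, covering decomposition.

In a {\em primal} range space the elements are finitely many points, and the ranges are the subsets cut out by shapes of a given kind. In a {\em dual} range space the elements are finitely many shapes, and each point of the plane defines the range of all shapes containing it. For translates of one set the two problems are equivalent, since $p\in x+C$ if and only if $x\in p-C$.

For a family of range spaces, let $p_q(k)$ be the least $m$ such that the elements can always be given at most $q$ colors each, out of $k$, so that every range with at least $m$ elements sees all $k$ colors. The classical function is $p(k)=p_1(k)$. For fixed $q$ the best possible growth is linear, since $p_q(k)\geq k/q$. A linear bound yields $\epsilon$-nets of size $O(1/\epsilon)$, by taking the least used color.

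The dual problem has a weighted form, the {\em sensor cover problem} \cite{BEJVY}. A sensor $p$ has a range in the plane and a {\em duration} $w(p)>0$. We write $w(S)$ for the total duration, or {\em weight}, of a set $S$ of sensors. The {\em load} of a point is the weight of the set of sensors whose range contains it. A {\em schedule with $q$ activations} gives every sensor at most $q$ start times, and a sensor started at time $a$ runs during $[a,a+w(p))$. A point is {\em covered until $T$} if at every time in $[0,T)$ it lies in the range of a running sensor.

We prove a linear bound on $p_2(k)$, and its weighted analogue, for the translates of every planar convex set.

\subsection{Previous works.}

Pach \cite{Pa80} conjectured in 1980 that $p(2)$ is finite for the translates of any planar convex body, and in particular for unit disks. The survey \cite{Survey} describes the work that followed. Table~\ref{tab:summary} lists the results closest to ours.

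For translates of a convex polygon, Gibson and Varadarajan \cite{GV09,GV11} proved $p(k)=O(k)$, with a constant depending on the polygon. They also treated arbitrary durations. For homothetic triangles, Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU13} gave the first polynomial bound. It was later improved, and extended to the dual problem \cite{CKMU14,KP15}.

Pach and P\'alv\"olgyi \cite{PP16} disproved the conjecture: $p(2)=\infty$ for unit disks. Weaker statements survive. Weighted $\epsilon$-nets of linear size exist \cite{Va10,CGKS}, which settles the fractional version of the problem. Dam\'asdi and P\'alv\"olgyi \cite{DP22} showed that three colors suffice to make every translate of a convex body $C$ with at least $m(C)$ points non-monochromatic. Finally, Keszegh and P\'alv\"olgyi \cite{KP19} proved $p(k)=2k-1$ for pseudohalfplanes. Applied separately to short arcs of the boundary, their theorem gives a linear bound in which a point may receive one color for every arc.

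\begin{table}[!ht]
\footnotesize\centering
\begin{tabular}{|l||l|l|}
\hline
Range spaces & unit durations & arbitrary durations\\
\hline\hline
translates of a convex polygon & $p(k)=O(k)$ \cite{GV11} & load $O(T)$ suffices \cite{GV09}\\
\hline
unit disks & $p(2)=\infty$ \cite{PP16} & no load suffices \cite{PP16}\\
\hline
translates of any convex set, & $p_2(k)\leq ck$ & load $cT$ suffices\\
two activations & (Theorem~\ref{th:main}) & (Theorem~\ref{th:sensor})\\
\hline
homothetic triangles, dual & $p(k)=O(k^{5.09})$ \cite{CKMU14,KP15} & load $O(T)$ does not suffice\\
 & & (Theorem~\ref{th:lower})\\
\hline
\end{tabular}
\vspace{2ex}
\caption{\label{tab:summary}The last column concerns covering until time $T$. Except in the third row, every sensor is activated once.}
\end{table}

\subsection{Our Results.}

Throughout, $c=3\cdot10^8$. No effort was made to optimize this number.

\begin{theorem}
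\label{th:main}
Let $C\subset\mathbb R^2$ be convex, let $P\subset\mathbb R^2$ be finite, and let $k$ be a positive integer. Each point of $P$ can be given at most two colors from $\{1,\ldots,k\}$ so that every translate of $C$ containing at least $ck$ points of $P$ sees all $k$ colors.
\end{theorem}

Neither the number two nor the linear growth can be improved. The set $C$ may be open, closed or unbounded. The theorem is the unit-duration case of the following one.

\begin{theorem}
\label{th:sensor}
Consider finitely many sensors with arbitrary durations, whose ranges are translates of a convex set $C\subset\mathbb R^2$. For every $T>0$ there is a schedule with two activations that covers until $T$ every point of load at least $cT$. If all durations are $1$, the start times can be taken to be integers.
\end{theorem}

Applying Theorem~\ref{th:sensor} to the halved durations gives a schedule that overdraws no battery.

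\begin{corollary}
Suppose that every point of a set $X$ has load at least $L$. Then $X$ can be covered until $L/(2c)$ with each sensor $p$ running for a total time of at most $w(p)$ and being interrupted at most once.
\end{corollary}

If $L$ is the minimum load on $X$, then no schedule that respects the batteries can last longer than $L$, however many interruptions it uses. So one interruption is as good as arbitrarily many, up to an absolute constant.

Theorem~\ref{th:main} also removes the dependence on $C$ from the theorem of \cite{DP22}. Apply it with $k=3$, and recolor each point with a color that it did not receive. A translate that becomes monochromatic in color $j$ did not see $j$ before, which proves the following.

\begin{corollary}
For every convex $C\subset\mathbb R^2$, every finite point set has a $3$-coloring in which no translate of $C$ with at least $3c$ points is monochromatic.
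\end{corollary}

Our last result shows that the theorem of \cite{GV09} on arbitrary durations does not extend from translates to homothets. This holds even for triangles, where coverings with unit durations do decompose.

\begin{theorem}
\label{th:lower}
Let $C$ be a planar convex body and let $T=2^J$ with $J\geq2$ an integer. There are finitely many sensors with integer durations, whose ranges are homothets of $C$, and a finite set $X$ of points of load at least $JT/2$, such that no schedule with one activation covers all of $X$ until $T$.
\end{theorem}

The proofs are elementary. As in Pach's work on polygons \cite{Pa86}, we first confine the sensors to a small cell. We then split the directions around the cell into nine sectors, and in each sector we reduce the problem to one about intervals. The main point is that the sensors needed in three or more sectors have small total weight, because two boundaries cross only twice. A related step occurs in \cite{DP22}, where it rests on a strengthening of the Erd\H os--Sands--Sauer--Woodrow conjecture. Here a double count is enough.

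\section{Proof}

\subsection{Intervals.}

The first lemma and its greedy rule are due to Gibson and Varadarajan \cite{GV09}. We include a proof of the form that we need.

\begin{lemma}
\label{lem:intervals}
Suppose that the ranges are intervals of $\{1,\ldots,N\}$, that all durations are at most $T$, and that every position has load greater than $10T$. Then some schedule with one activation covers all positions until $T$. Each of its start times is a (possibly empty) sum of durations.
\end{lemma}

\begin{proof}
We identify a sensor $y$ with its range $[\ell(y),r(y)]$, and choose sensors one at a time. Let $M(u)$ be the latest end time of a chosen sensor containing $u$, or $0$ if there is none. Set $M(0)=M(N+1)=\infty$.

As long as $\tau=\min_u M(u)$ is less than $T$, take a maximal interval $[i,j]$ on which $M=\tau$. If $M(i-1)\geq M(j+1)$, choose an unused sensor containing $i$ that reaches furthest to the right, and among those one that reaches furthest to the left. We say that it is {\em chosen at $i$}. Otherwise choose a sensor {\em at $j$} by the mirror image of this rule. Start the chosen sensor at time $\tau$, and call $[i,j]$ its {\em gap}.

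Start times never decrease, and every position $u$ is covered until $M(u)$. We use two further properties.
\begin{itemize}
\item[(a)] A chosen sensor is not a proper subset of a sensor chosen later.
\item[(b)] The gap of a sensor meets that sensor, and is disjoint from all earlier sensors that are still running when it starts.
\end{itemize}

We claim that for every position $u$ and time $t$, at most five chosen sensors contain $u$ and run at time $t$. The lemma follows from this. Indeed, chosen sensors run within $[0,2T)$, so those containing $u$ have weight at most $10T$. Hence an unused sensor is always available, and the procedure stops only when all positions are covered until $T$.

Suppose that six sensors contain $u$ and run at time $t$. By (b), the gaps of the last five avoid $u$. By symmetry we may assume that three of them, $a,b,b'$ in the order of choice, have their gaps to the left of $u$. Call a sensor $y$ {\em outer} if it is chosen after $a$, starts no later than $t$, contains $u$, and has $\ell(y)<\ell(a)$. By (a), an outer sensor has $r(y)<r(a)$, so by (b) its gap lies to the left of $\ell(a)$.

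By (b), both $b$ and $b'$ are outer, and $b$ is running when $b'$ starts. So we can let $y'$ be the first outer sensor that starts while an earlier outer sensor $y$ is running. Let $[i,j]$ be the gap of $y$, and note that $y$ contains $[j,u]$. In what follows, $M$ has its values from just before $y$ was chosen.

We first show that $j+1=\ell(a)$. By the maximality of the gap, some sensor $z$ that is running when $y$ starts contains $j+1$ but not $j$. Thus $\ell(y)<\ell(z)=j+1\leq\ell(a)$, and (a) gives $r(z)>r(y)\geq u$. Suppose that $\ell(z)<\ell(a)$. If $z$ was chosen after $a$, then $z$ is outer, and $y$ contradicts the choice of $y'$. If $z$ was chosen before $a$, then it was running when $a$ started. As it contains $[\ell(a),u]$, it meets the gap of $a$, contradicting (b). Hence $j+1=\ell(a)$, and so $M(j+1)>t$.

The gap of $y'$ avoids $y$ and lies to the left of $\ell(a)$, so it lies to the left of $\ell(y)$. It meets $y'$, so $\ell(y')<\ell(y)$, and $y'$ contains $j$. Therefore $y$ was not chosen at $j$, since $y'$ would have been preferred. So $y$ was chosen at $i$. This gives $\ell(y')<\ell(y)\leq i$ and $M(i-1)\geq M(j+1)>t$.

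Hence some sensor $z'$ chosen before $y$ contains $i-1$ and ends after time $t$. It does not contain $i$, because $M(i)\leq t$. So $r(z')=i-1<r(y')$, and (a) gives $\ell(z')<\ell(y')$. Thus $z'$ contains $[\ell(y'),\ell(y)-1]$ and is running when $y'$ starts. But the gap of $y'$ meets this interval, which contradicts (b).
\end{proof}

Call a sequence $\prec_1,\ldots,\prec_N$ of linear orders on a set $S$ {\em monotone} if for all $i<j<l$ and $p,q\in S$,
\[
q\prec_j p\quad\Longrightarrow\quad q\prec_i p\ \text{ or }\ q\prec_l p.
\]
The vertical orders of an arrangement of pseudolines are the standard example. The next lemma uses a familiar property of levels in such arrangements.

\begin{lemma}
\label{lem:orders}
Let $\prec_1,\ldots,\prec_N$ be a monotone sequence of orders on a finite set $S$ of sensors, and let $\mu>0$. For each $j$, let $E_j$ be an initial segment of $\prec_j$ with $w(E_j)\geq2\mu$.
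\begin{itemize}
\item[(i)] There are (possibly empty) intervals $I_p\subset\{1,\ldots,N\}$, for $p\in S$, such that every set $F_j=\{p: j\in I_p\}$ satisfies $F_j\subset E_j$ and $w(F_j)\geq\mu$.
\item[(ii)] There are at most $2w(S)/\mu+1$ subsets of $S$, each of weight at least $\mu/2$, such that every $E_j$ contains one of them.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_j(p)=w(\{q:q\prec_j p\})$, and let $I_p$ be the smallest interval containing all $j$ with $d_j(p)<\mu$. The sensors with $d_j(p)<\mu$ form an initial segment of $\prec_j$ of weight at least $\mu$, so $w(F_j)\geq\mu$.

If $j\in I_p$, there are $i\leq j\leq l$ with $d_i(p),d_l(p)<\mu$. Monotonicity gives $d_j(p)\leq d_i(p)+d_l(p)<2\mu$. A sensor outside $E_j$ is preceded by all of $E_j$, so $p\in E_j$. This proves (i).

For (ii), cut $\{1,\ldots,N\}$ greedily from the left into maximal blocks $[i,j]$ such that $F_i\cap\cdots\cap F_j$ has weight at least $\mu/2$. These intersections are the required sets. If $[i,j]$ is not the last block, then $F_i\cap F_{j+1}=F_i\cap\cdots\cap F_{j+1}$ has weight less than $\mu/2$. So the sensors whose intervals end in $[i,j]$ have weight more than $\mu/2$. Each interval ends in only one block, which gives the bound.
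\end{proof}

\subsection{One cell.}

Let $B(\rho)$ be the closed disk of radius $\rho$ around the origin. We now identify the sensor of range $p+C$ with the point $p$.

\begin{lemma}
\label{lem:cross}
Let $C$ be a strictly convex body with $B(1)\subset C\subset B(2)$, and let $p,q\in B(0.18)$ be distinct. The boundaries of $p+C$ and $q+C$ have at most two common points. At most one of them lies in any sector of angle $40^\circ$ with apex at the origin.
\end{lemma}

\begin{proof}
A common point $z$ gives a chord of $C$ with endpoints $z-p$ and $z-q$. The length of the chords of $C$ parallel to $p-q$ is a strictly concave function of their position, so it equals $|p-q|$ at most twice.

For the second statement, take orthonormal coordinates $(\xi,\eta)$ in which the sector is bisected by the positive $\eta$-axis. Over $-1<\xi<1$, the upper boundary of $C$ is the graph of a strictly concave function $\varphi$. Let $z$ be a point of the sector on the boundary of $p+C$. Then $|z|\leq2.18$, so
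\[
|\xi(z-p)|\leq2.18\sin20^\circ+0.18<0.93\qquad\text{and}\qquad\eta(z-p)\geq-0.18.
\]
Since $B(1)\subset C$, the lower boundary of $C$ over $|\xi|<0.93$ has $\eta<-0.36$. Hence $z-p$ is on the upper boundary. The same holds for $q$, so a common point $z$ in the sector satisfies
\[
\eta(z)=\eta(p)+\varphi\bigl(\xi(z)-\xi(p)\bigr)=\eta(q)+\varphi\bigl(\xi(z)-\xi(q)\bigr).
\]
As a function of $\xi(z)$, the difference of the last two expressions is strictly monotone if $\xi(p)\neq\xi(q)$, and is a nonzero constant otherwise. So there is at most one such point.
\end{proof}

\begin{lemma}
\label{lem:cell}
Let $C$ be as in Lemma~\ref{lem:cross}. Let $P\subset B(0.18)$ be a finite set of sensors at distinct positions, with durations at most $T$, and put $\lambda=10^6T$. Let $X$ be a finite set of nonzero points, each of load at least $\lambda$. Assume that no ray from the origin through a point of $X$ contains a point common to the boundaries of two ranges. Then some schedule with two activations covers $X$ until $T$, and each of its start times is a sum of durations.
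\end{lemma}

\begin{proof}
Every range contains the origin in its interior. Let $r_p(\theta)$ be the distance from the origin to the boundary of $p+C$ in direction $\theta$. This is a continuous function of $\theta$. For a point $x\in X$ of direction $\theta$, write $q\prec_x p$ if $r_q(\theta)>r_p(\theta)$. By assumption this is a linear order on $P$. The set $E(x)$ of sensors whose range contains $x$ is an initial segment of it.

Partition the directions into nine half-open sectors of angle $40^\circ$. By Lemma~\ref{lem:cross}, for $p\neq q$ the function $r_p-r_q$ has at most two zeros, and at most one in each sector. So the orders $\prec_x$, for the points $x\in X$ of one sector listed by direction, form a monotone sequence. The same is true of their restrictions to any subset of $P$.

Call $p$ {\em shallow at $x$} if $w(\{q:q\prec_x p\})<\lambda$. The sensors shallow at $x$ have weight at least $\lambda$, and they all belong to $E(x)$, since $w(E(x))\geq\lambda$. Call $p$ {\em busy} in a sector if it is shallow at some point of $X$ in that sector. Let $Z$ be the set of sensors that are busy in at least three sectors.

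We claim that $w(Z)\leq588\lambda$. Fix three sectors, and let $S$ be the set of sensors busy in all three. For $p\in S$, let $D(p)$ be the set of those $q\in S$ for which $r_q>r_p$ throughout at least one of the three sectors. In each of them $p$ is shallow at some point, so $w(D(p))<3\lambda$.

For distinct $p,q\in S$, one of the three sectors contains no zero of $r_p-r_q$. Hence $q\in D(p)$ or $p\in D(q)$. It follows that
\[
w(S)^2\ \leq\ \sum_{p\in S}w(p)^2+2\sum_{p\in S}w(p)\,w(D(p))\ \leq\ (T+6\lambda)\,w(S).
\]
Thus $w(S)\leq7\lambda$. There are $\binom93=84$ triples of sectors, and the claim follows.

For $a=1,\ldots,9$, let $S_a$ be the set of sensors outside $Z$ that are busy in sector $a$. If $x$ lies in sector $a$, every sensor shallow at $x$ belongs to $S_a\cup Z$. Hence
\[
w(E(x)\cap S_a)\geq\lambda/2\qquad\text{or}\qquad w(E(x)\cap Z)\geq\lambda/2.
\]
Call $x$ {\em ordinary} in the first case and {\em special} otherwise. Put $\mu=\lambda/4$.

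Consider first the ordinary points of sector $a$. Apply Lemma~\ref{lem:orders}(i) to $S_a$ and the initial segments $E(x)\cap S_a$. This replaces the range of each sensor of $S_a$ by an interval of these points that is contained in its true range, and every point keeps load at least $\mu>10T$. By Lemma~\ref{lem:intervals}, one activation of the sensors in $S_a$ covers all these points until $T$. We do this for every $a$. A sensor outside $Z$ lies in at most two of the sets $S_a$, so it is activated at most twice.

For the special points, apply Lemma~\ref{lem:orders}(ii) to $Z$ in each sector. We obtain subsets $Z_1,\ldots,Z_n$ of $Z$, with
\[
n\leq9\,(2\cdot588\cdot4+1)=42345,
\]
such that $E(x)$ contains one of them for every special point $x$. Each of them has weight at least $\mu/2=125000\,T>2nT$. All durations are at most $T$, so we can greedily pick pairwise disjoint subsets $Z_i'\subset Z_i$ with $T\leq w(Z_i')<2T$. For each $i$, run the sensors of $Z_i'$ one after another from time $0$. This covers every special point until $T$, and activates each sensor of $Z$ at most once.
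\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sensor}]
Start every sensor of duration at least $T$ at time $0$. The points in their ranges need no further attention, and the other points get no load from them. So we may assume that all durations are less than $T$. Let $P$ be the multiset of sensor positions. Points lying in the same ranges are interchangeable, so it suffices to cover a finite nonempty set $X$ of points of load at least $cT$.

We may assume that $C$ is a strictly convex body and that no point of $X$ is on the boundary of a range. To see this, let $F=\{x-p:x\in X,\ p\in P\}$, and let $K$ be the convex hull of $F\cap C$. It is compact and disjoint from $F\setminus C$. For each $z\in F\setminus C$, take a closed disk that misses $z$ and contains $K$ in its interior. Take also one further disk containing $K$ in its interior. The intersection of all these disks is a strictly convex body, and using it instead of $C$ preserves all incidences.

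By John's theorem \cite{John}, after an affine transformation we have $B(1)\subset C\subset B(2)$. Small perturbations of $P$ and $X$ do not change the incidences. Perturb $P$ so that its points are distinct, and partition the plane into half-open square cells of side $1/4$. Every point of a cell is within distance $\sqrt2/8<0.18$ of its center. Then perturb $X$ so that it avoids finitely many rays: those that go from the center of a nonempty cell through a common boundary point of two of its sensors. We also make $X$ avoid the centers themselves.

The sensors covering a point $x$ lie in a disk of radius $2$ around $x$, which meets at most $17^2=289$ cells. Since $c\geq289\cdot10^6$, the sensors of one cell give $x$ a load of at least $10^6T$. Assign $x$ to that cell. Now apply Lemma~\ref{lem:cell} to each cell and the points assigned to it, with the origin moved to the center of the cell. Every sensor belongs to one cell only, so it is activated at most twice. All start times are sums of durations, which gives the last statement.
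\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Place a sensor of duration $1$ and range $p-C$ at each $p\in P$. The load of a point $x$ is $|P\cap(x+C)|$. Apply Theorem~\ref{th:sensor} with $T=k$ and integer start times. Give $p$ the color $j\in\{1,\ldots,k\}$ if its sensor runs during $[j-1,j)$.
\end{proof}

\section{Homothets with arbitrary durations}

The construction below is a variant of the tree construction of Pach, Tardos and T\'oth \cite{PTT}. Doubling the lengths from phase to phase, so as to keep the free space fragmented, is an idea from Robson's lower bound for storage allocation \cite{Ro71}.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $L=JT/2$. Take a supporting line that meets $C$ in a single point, and make $L$ copies of $C$ by distinct small translations along this line. These copies have a common point. Each of them also contains a {\em private} open set that is disjoint from all the others. Call any homothetic image of this configuration a {\em bundle}.

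We build $T-1$ levels of sensors. The first level is one bundle. Given a level, we form the next by placing a small bundle inside the private set of each of its sensors. This organizes the sensors in a forest.

The levels are grouped into consecutive phases $i=0,\ldots,J-1$. Phase $i$ consists of $T/2^{i+1}$ levels, and its sensors have duration $2^i$. The durations along a path from the first level to the last thus add up to $JT/2=L$.

Let $X$ consist of a common point of each bundle and a private point of each sensor in the last level. A point of the first kind lies exactly in the sensors of its bundle and in their ancestors. A point of the second kind lies exactly in the sensors of one path. In both cases the load is at least $L$.

Suppose that a schedule with one activation covers $X$ until $T$. Let $H_i$ be the set of multiples of $2^i$ in $[0,T)$. A sensor of phase $i$ runs at no more than one time in $H_i$. We choose a path, level by level, on which no sensor of any phase $i$ runs at a time in $H_{i+1}$.

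Suppose that the next level is in phase $i$, and consider the bundle below the path chosen so far. The chosen sensors of earlier phases run at no time in $H_i$. Fewer than $T/2^{i+1}=|H_i\setminus H_{i+1}|$ sensors have been chosen in phase $i$. So at some time $t\in H_i\setminus H_{i+1}$ no chosen sensor is running. The common point of the bundle is covered at time $t$, so a sensor of the bundle runs at time $t$. This sensor runs at no other time in $H_i$, hence at no time in $H_{i+1}$, and we add it to the path.

Since $0\in H_{i+1}$ for every $i$, no sensor of the completed path runs at time $0$. The private point of its last sensor is then uncovered at time $0$, a contradiction.
\end{proof}

The loss comes entirely from the durations. With unit durations, the same ranges have minimum load $T-1$ on $X$, and they split into $T-1$ coverings of $X$. It suffices to color each bundle with exactly those colors that are missing among its ancestors.

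\section{Open problems}

Our argument does not reach homothets. Is $p_q(k)=O(k)$ for disks of arbitrary radii, for some fixed $q$? The bound on $w(Z)$ only needs boundaries that surround a common point and cross at most twice. What fails is Lemma~\ref{lem:orders}, since two circles of different radii can cross twice inside an arbitrarily thin sector.

For homothetic triangles with arbitrary durations, does a bounded number of activations make a load of $O(T)$ sufficient? Theorem~\ref{th:lower} only rules out a single activation.

Finally, we do not settle the general question of whether $p(2)<\infty$ implies $p(k)=O(k)$ for every hereditary family of range spaces. See \cite{Survey} for its history, and \cite{Pal26} for a recent proof of its consequence for $\epsilon$-nets. Does $p(2)<\infty$ at least imply $p_2(k)=O(k)$?

\end{document}
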